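\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\one}{\mathbf 1}

\title[Extension theorems on hypersurfaces and pinned distances]{Extension theorems on hypersurfaces and the pinned Erd\H{o}s-Falconer distance problem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C10, 42B05, 11T23, 14F20}

\begin{document}
\begin{abstract}
We prove the two-set Erd\H{o}s-Falconer distance conjecture, in pinned form, for sets that can be separated by a polynomial. If a polynomial of bounded degree vanishes on $A\subset\F_q^d$ and has no zero in $B\subset \F_q^d$, and if $|A||B|/q^d\to\infty$, then almost every point of $A$ determines almost all distances to $B$. This holds in every dimension and over every finite field of odd order. A second form of the theorem allows $B$ to be arbitrary. Together they remove the excluded range of sizes and all parity assumptions from the theorems of Koh, Pham, and Vinh on spheres and paraboloids, and they give a sharp $L^2$ bound for the spherical extension operator on hypersurfaces. We also extend the Iosevich-Rudnev theorem to subvarieties of $\F_q^d$. For instance, any $Cq^{d/2}$ points of the paraboloid determine every distance. All of these results come from one optimal incidence bound for algebraic families of hypersurfaces.
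\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Erd\H{o}s-Falconer distance problem}
Let $q$ be an odd prime power and let $d\ge 2$. For a vector $x$ we write $\|x\|=x_1^2+\cdots+x_d^2$, and we call $x$ \emph{isotropic} if $\|x\|=0$. For non-empty sets $A,B\subset\F_q^d$ and a point $a$, called the \emph{pin}, put
\[\Delta(A,B)=\{\|a-b\|\colon a\in A,\ b\in B\},\qquad \Delta_a(B)=\Delta(\{a\},B),\]
and $\Delta(A)=\Delta(A,A)$. The spheres and the paraboloid are
\[S_j=\{x\colon \|x\|=j\},\qquad P=\{x\colon x_d=x_1^2+\cdots+x_{d-1}^2\}.\]
Throughout, $\chi$ is a non-trivial additive character of $\F_q$, and $\|f\|_2$ is taken with respect to counting measure. The integer $D\ge1$ bounds the degrees of the polynomials under discussion. The constant $C$ and the constants implied by $\ll$ depend only on $d$ and $D$.

Iosevich and Rudnev \cite{IR} proved that $\Delta(A)=\F_q$ as soon as $|A|\ge 4q^{(d+1)/2}$. In odd dimensions this exponent is optimal, even for obtaining a positive proportion of the distances, by an example of Hart, Iosevich, Koh, and Rudnev \cite{HIKR}. In even dimensions the expected exponent is $d/2$. The following version for two sets was formulated by Koh, Pham, and Vinh \cite{KPV}.

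\begin{conjecture}\label{conj}
Let $d$ be even. If $|A||B|\ge Cq^d$, then $|\Delta(A,B)|\gg q$.
\end{conjecture}

For unrestricted sets one has to allow a factor $q^{\epsilon}$ in place of $C$, because of lattice examples (see the discussion in \cite{PSTX}). Over prime fields, Pham, Shen, Tran, and Xue \cite{PSTX} have recently proved the case $A=B$ with a logarithmic loss.

The pinned problem asks for a single point $a\in A$ with $|\Delta_a(B)|\gg q$, and less is known about it. For $A=B$ and $d$ even, the best exponent over prime fields is $\frac d2+\frac14$, due to Murphy, Petridis, Pham, Rudnev, and Stevens \cite{MPPRS} in the plane and to Pham, Shen, and Xue \cite{PSX} in higher dimensions. Over arbitrary finite fields, Pham and Xue \cite{PX} obtain $\frac d2+\frac13$. For two sets they show, among other things, that $|A|^{d/(d+2)}|B|\ge q^{d+\epsilon}$ is sufficient.

Koh, Pham, and Vinh \cite{KPV} reached the threshold $q^d$ when $A$ lies on a sphere or on the paraboloid. In even dimensions $d\ge4$, their theorems exclude the range
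\begin{equation}\label{gap}
q^{(d-1)/2}<|A|<q^{d/2},
\end{equation}
and they left open whether counterexamples exist there. In odd dimensions, and for the zero sphere, they need conditions on $d$ and $q$ modulo $4$ or on the quadratic character of the radius. Their proofs rely on explicit formulas for the Fourier transforms of these quadrics.

\subsection{Pinned distances from a set on a hypersurface}
\subsubsection{\textbf{General hypersurfaces}}
Our main result shows that the threshold $q^d$ has nothing to do with quadrics, and that it already holds for pinned distances. Set
\[C_{d,D}=4(d+2)(8D+13)^{2d+9}.\]

\begin{theorem}\label{main}
Let $A,B\subset\F_q^d$, and let $F\in\F_q[x_1,\ldots,x_d]$ be a polynomial of degree at most $D$ which vanishes on $A$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $F(b)\ne0$ for every $b\in B$;
\item[(ii)] $\|\nabla F(a)\|\ne 0$ for every $a\in A$.
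\end{enumerate}
Then
\[\frac1{|A|}\sum_{a\in A}|\Delta_a(B)|\ge q\left(1-C_{d,D}\frac{q^d}{|A||B|}\right).\]
\end{theorem}

In case (i) the hypersurface $\{F=0\}$ may be reducible and arbitrarily singular, and in case (ii) the set $B$ is arbitrary. Neither case restricts the characteristic further or depends on the parity of $d$. Since $C_{d,D}$ is polynomial in $D$, the condition $|A||B|\ge q^{d+\epsilon}$ suffices for degrees up to a small power of $q$. Case (i) can also be read as a bound for exceptional pins.

\begin{corollary}\label{exc}
Let $V=\{F=0\}$ with $\deg F\le D$, and suppose that $V$ contains at most half of $B$. Then at most $4C_{d,D}\,q^d/|B|$ points $x\in V$ satisfy $|\Delta_x(B)|\le q/2$.
\end{corollary}

We stress that Theorem \ref{main} falls short of the pinned conjecture for unrestricted sets. A general set lies on no hypersurface of small degree, and for such sets we do not improve the exponents $\frac d2+\frac14$ and $\frac d2+\frac13$.

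\subsubsection{\textbf{Spheres and paraboloids}}
For the varieties considered in \cite{KPV}, no side condition remains. In particular, there is no counterexample in the range \eqref{gap}.

\begin{theorem}\label{quad}
Let $d\ge2$, and let $B\subset\F_q^d$ be arbitrary.
\begin{enumerate}
\item If $A\subset P$, or $A\subset S_j$ with $j\ne0$, then
\[\frac1{|A|}\sum_{a\in A}|\Delta_a(B)|\ge q\left(1-2C_{d,2}\frac{q^d}{|A||B|}\right).\]
\item If $A\subset S_0$ and $|A||B|\ge 4C_{d,2}\,q^d$, then $|\Delta_a(B)|\ge q/16$ for some $a\in A$.
\end{enumerate}
\end{theorem}

\subsubsection{\textbf{A connection with extension theorems}}
Let $d\sigma$ be the uniform probability measure on $S_j$, and let
\[(gd\sigma)^\vee(x)=\frac1{|S_j|}\sum_{\xi\in S_j}g(\xi)\chi(x\cdot\xi).\]
The estimate behind Theorem \ref{main} contains a finite field analogue of the trace inequality of Agmon and H\"ormander \cite{AH}, for curved hypersurfaces as well as flat ones.

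\begin{theorem}\label{ext}
Let $j\ne0$, $\deg F\le D$, and $V^\circ=\{x\in\F_q^d\colon F(x)=0,\ \|\nabla F(x)\|\ne0\}$. For every $g\colon S_j\to\mathbb C$,
\[\sum_{x\in V^\circ}|(gd\sigma)^\vee(x)|^2\ll\|g\|_{L^2(S_j,d\sigma)}^2.\]
\end{theorem}

This is optimal, since a single point can contribute $\|g\|^2_{L^2(S_j,d\sigma)}$. For comparison, Plancherel's theorem loses a factor $q$. The sharp $L^2\to L^r$ extension estimate in even dimensions \cite{PX}, combined with H\"older's inequality, loses a factor $|V^\circ|^{2/(d+2)}$.

\subsection{Prescribed distances on a variety}
When both sets lie on a variety, we can count the pairs at one given distance. Let $F_1,\ldots,F_c$ be non-constant polynomials over $\F_q$ of degree at most $D$, and put
\[V=\{F_1=\cdots=F_c=0\},\qquad k=d-c.\]
For $x\in V$, let $N_x\subset\Fb^{\,d}$ be the span of $\nabla F_1(x),\ldots,\nabla F_c(x)$. A non-zero vector is called \emph{asymptotic} if the top-degree parts of all the $F_i$ vanish at it.

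\begin{definition}\label{reg}
Let $t\in\F_q^*$. A point $x\in V$ is $t$-regular if $\dim N_x=c$ and
\begin{enumerate}
\item[(a)] there is no $v\in N_x$ with $\|v\|=t$ and $x+v\in V(\Fb)$;
\item[(b)] $N_x$ contains no isotropic asymptotic vector.
\end{enumerate}
\end{definition}

\begin{theorem}\label{single}
Let $A,B\subset V(\F_q)$, and suppose that every point of $A$ is $t$-regular. Then
\[\left|\#\{(a,b)\in A\times B\colon\|a-b\|=t\}-\frac{|A||B|}{q}\right|\ll q^{\frac{k-1}2}\sqrt{|A||B|}.\]
\end{theorem}

This is the estimate of Iosevich and Rudnev with the ambient dimension $d$ replaced by $k$.

\begin{corollary}\label{allbut}
Let $A,B\subset V(\F_q)$ with $|A||B|\ge Cq^{k+1}$. Suppose that every $a\in A$ satisfies one of the following:
\begin{enumerate}
\item $c=1$ and $\|\nabla F_1(a)\|\ne0$;
\item $\dim N_a=c$ and $N_a$ contains no asymptotic vector.
\end{enumerate}
Then $|\Delta(A,B)|>q-2D^c$.
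\end{corollary}

\begin{corollary}\label{allP}
If $A\subset P$ and $|A|\ge Cq^{d/2}$, then $\Delta(A)=\F_q$.
\end{corollary}

At the same size, a positive proportion of the distances was obtained in \cite{KPV} for subsets of $P$, when $d\ge4$ is even or $d\equiv q\equiv3\bmod 4$. For the unit sphere in even dimensions, the analogue of Corollary \ref{allP} is in \cite{HIKR}.

\subsection{The method}
Our results rest on Theorem \ref{inc}. It says that the balanced incidence matrix between a smooth variety and a complete family of transverse hypersurface sections has operator norm of square-root size. For points and hyperplanes this is Vinh's theorem \cite{Vinh}, where the matrix can be diagonalized. For general definable graphs, Tao's algebraic regularity lemma \cite{Tao} uses a fourth moment and saves a factor $q^{1/4}$. Pham and Xue \cite{PX} obtained square-root bounds for certain matrices attached to spheres by realizing them inside Hecke operators.

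We estimate all the moments of the matrix. Their order of growth is controlled by a sheaf-theoretic Radon transform, as in Brylinski \cite{Br}. The use of semiperversity for such a purpose goes back to Katz and Laumon \cite{KL}. This step gives no control of the constants. We recover them from the rationality of zeta functions, a classical device, together with Bombieri's bound \cite{Bo} for their degrees. A duality argument shows that transversality is needed on only one side of the incidence relation, and the two choices of side give the two cases of Theorem \ref{main}.

Section \ref{sec2} contains the incidence bound. The results on pinned distances are proved in Section \ref{sec3}, the extension theorem in Section \ref{sec4}, and the results on prescribed distances in Section \ref{sec5}. Examples on sharpness are collected in Section \ref{sec6}.

\section{Incidence bounds}\label{sec2}
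Let $Y\subset\mathbb A^n$ and $W\subset\mathbb P^N$ be closed subschemes, each defined over $\F_q$ by at most $r$ equations of degree at most $D$. Let $h_0,\ldots,h_N\in\F_q[y_1,\ldots,y_n]$ have degree at most $D$. For $w=(w_0:\cdots:w_N)$, put
\[H_w(y)=w_0h_0(y)+\cdots+w_Nh_N(y).\]

\begin{theorem}\label{inc}
Suppose that $Y$ is smooth of pure dimension $k$, and that the following holds.
\begin{enumerate}
\item[(T)] If $y\in Y(\Fb)$, $w\in W(\Fb)$ and $H_w(y)=0$, then the differential of $H_w$ is non-zero on the tangent space $T_yY$.
\end{enumerate}
Then the $\ell^2$ operator norm of the matrix
\[M=\left(\one_{H_w(y)=0}-\frac1q\right)_{y\in Y(\F_q),\,w\in W(\F_q)}\]
satisfies
\[\|M\|_{\mathrm{op}}^2\le C_0\,q^{k-1},\qquad C_0=4(N+1)(4D+13)^{n+N+2r+2}.\]
\end{theorem}

Note that $W$ need not be smooth or irreducible, and that $Y$ need not be complete.

\subsection{Tools from \'etale cohomology}
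Fix a prime $\ell\nmid q$ and an isomorphism $\Ql\cong\mathbb C$. Schemes are separated and of finite type over $\F_q$ or $\Fb$, and a \emph{complex} on $X$ is an object of $D^b_c(X,\Ql)$. A complex $L$ is \emph{semiperverse} if
\[\dim\operatorname{supp}\mathcal H^{-i}(L)\le i\quad\text{for all } i.\]
In particular, $\mathcal H^i(L)=0$ for $i>0$. A mixed complex $L$ over $\F_q$ has \emph{weights at most $\omega$} if, at every closed point $x$, the eigenvalues of Frobenius on the stalk of $\mathcal H^i(L)$ have absolute value at most $q^{(\omega+i)\deg(x)/2}$. We use four standard facts.

\begin{enumerate}
\item[(F1)] (Grothendieck's trace formula.) Over each field $\F_{q^\nu}$, consider the trace function of a complex, that is, the alternating trace of Frobenius on its stalks. Pull-back, tensor product, $Rf_!$ and the shift $[1]$ act on trace functions by composition, multiplication, summation over fibres and change of sign, respectively.

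\item[(F2)] (Deligne \cite[3.3.1]{De}; see \cite[5.1.14]{BBD}.) Pull-back and $Rf_!$ preserve mixedness and upper bounds for weights. Such bounds add under tensor products, and the shift $[1]$ raises them by $1$.

\item[(F3)] (Artin; see \cite[4.1.1]{BBD}.) If $f$ is an affine morphism, then $Rf_*$ preserves semiperversity.

\item[(F4)] (Relative purity \cite[Exp.\ XVI, \S3]{SGA}.) Let $f\colon X\to S$ be smooth, let $I\subset X$ be a relative divisor which is smooth over $S$, and let $u\colon X\setminus I\to X$ be the inclusion. The only cohomology sheaves of $Ru_*\Ql$ are $\Ql$ in degree $0$ and the sheaf $\Ql(-1)$ on $I$ in degree $1$. Moreover, for every complex $L$ on $S$,
\[f^*L\otimes Ru_*\Ql\cong Ru_*u^*f^*L.\]
\end{enumerate}

Semiperversity can be tested by duality.

\begin{lemma}\label{dual}
Let $X$ be a scheme over $\Fb$. A complex $L$ on $X$ is semiperverse if and only if $H^1_c(X,L\otimes L')=0$ for every semiperverse complex $L'$ on $X$.
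\end{lemma}
\begin{proof}
The semiperverse complexes form the part ${}^pD^{\le0}$ of the perverse $t$-structure, and Verdier duality $\mathbb D$ exchanges ${}^pD^{\le0}$ with ${}^pD^{\ge0}$ \cite[\S4.0]{BBD}. Hence $\mathbb D(L')[-1]$ runs through ${}^pD^{\ge1}$ as $L'$ runs through ${}^pD^{\le0}$. By duality,
\[H^1_c(X,L\otimes L')^*\cong\operatorname{Hom}(L,\mathbb D(L')[-1]).\]
In any $t$-structure, $D^{\le0}$ consists exactly of the objects with no non-zero morphism to an object of $D^{\ge1}$. The lemma follows.
\end{proof}

Finally, we need a bound for the total degree of a zeta function. It is important that it grows only exponentially with the number of variables and equations.

\begin{lemma}[Bombieri \cite{Bo}]\label{bomb}
Let $X\subset\mathbb A^a$ be defined over $\F_q$ by $b$ equations of degree at most $e$. There are $R\le(4e+9)^{a+b}$ non-zero complex numbers $\alpha_i$ and signs $\epsilon_i$ such that
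\[|X(\F_{q^\nu})|=\sum_{i=1}^R\epsilon_i\alpha_i^\nu\quad\text{for all }\nu\ge1.\]
\end{lemma}

\subsection{Proof of Theorem \ref{inc}}
Let $\pi\colon Y\times W\to Y$ and $\rho\colon Y\times W\to W$ be the projections. Let $I\subset Y\times W$ be defined by $H_w(y)=0$, and let $u\colon U\to Y\times W$ be the inclusion of its complement. The map $\rho$ is smooth. By (T) and the Jacobian criterion, $I$ is a relative divisor which is smooth over $W$. Put
\[\mathcal K=Ru_*\Ql.\]
By (F4), $\mathcal K$ has weights at most $1$, and its trace function over $\F_{q^\nu}$ is $-K_\nu$, where
\[K_\nu(y,w)=q^\nu\one_{H_w(y)=0}-1\qquad\big(y\in Y(\F_{q^\nu}),\ w\in W(\F_{q^\nu})\big).\]
Observe that $K_1=qM$. For complexes $L$ on $W$ and $L'$ on $Y$, define
\[T(L)=R\pi_!(\rho^*L\otimes\mathcal K)[k],\qquad T'(L')=R\rho_!(\pi^*L'\otimes\mathcal K)[k].\]
By (F1), $T$ and $T'$ act on trace functions as $(-1)^{k+1}K_\nu$ and $(-1)^{k+1}K_\nu^{\mathsf T}$. By (F2), each of them raises weights by at most $k+1$.

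\begin{lemma}\label{semi}
Both $T$ and $T'$ preserve semiperversity.
\end{lemma}
\begin{proof}
We may work over $\Fb$. Let $L$ be semiperverse on $W$. Since $\dim Y=k$, the complex $u^*\rho^*L[k]$ is semiperverse on $U$. As $\pi$ is proper, (F4) gives
\[T(L)\cong R(\pi u)_*\big(u^*\rho^*L[k]\big).\]
Now $U$ is the locus where a section of $\mathcal O(1)$ does not vanish on a closed subscheme of $\mathbb P^N_Y$. So $\pi u$ is affine, and $T(L)$ is semiperverse by (F3).

Next, let $L'$ be semiperverse on $Y$. For every semiperverse $L$ on $W$, two applications of the projection formula give
\begin{align*}
H^1_c(W,T'(L')\otimes L)&\cong H^1_c\big(Y\times W,\ \pi^*L'\otimes\mathcal K\otimes\rho^*L[k]\big)\\
&\cong H^1_c(Y,L'\otimes T(L)).
\end{align*}
The last group vanishes by Lemma \ref{dual}, because $L'$ and $T(L)$ are semiperverse. The other direction of Lemma \ref{dual} now shows that $T'(L')$ is semiperverse.
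\end{proof}

We can now prove Theorem \ref{inc}. Fix $m\ge1$ and $w^*\in W(\F_q)$, and let $s(\nu)$ be the diagonal entry of $(K_\nu^{\mathsf T}K_\nu)^m$ at $w^*$. We describe the sequence $s(\nu)$ in two ways.

\textbf{Step 1: the order of growth.} Let $\delta$ be the skyscraper sheaf $\Ql$ at $w^*$. It is semiperverse of weight $0$. By Lemma \ref{semi}, the complex $(T'T)^m\delta$ is semiperverse, and it has weights at most $2m(k+1)$. Its stalk at $w^*$ therefore lies in degrees $\le0$, and all eigenvalues of Frobenius on this stalk have absolute value at most $q^{m(k+1)}$. The alternating trace of the $\nu$-th power of Frobenius on the stalk is $s(\nu)$. Hence
\begin{equation}\label{growth}
|s(\nu)|\le C'q^{\nu m(k+1)}\qquad(\nu\ge1),
\end{equation}
where $C'$ may depend on everything except $\nu$.

\textbf{Step 2: the number of terms.} Writing $w^{(0)}=w^{(m)}=w^*$, we have
\[s(\nu)=\sum_{y^{(1)},\ldots,y^{(m)}}\ \sum_{w^{(1)},\ldots,w^{(m-1)}}\ \prod_{i=1}^mK_\nu(y^{(i)},w^{(i-1)})\,K_\nu(y^{(i)},w^{(i)}).\]
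Expand the product into $4^m$ terms. Normalize each $w^{(i)}$ so that its first non-zero coordinate is $1$, and split the sum according to the position of that coordinate. This writes $s(\nu)$ as a sum of at most $4^m(N+1)^m$ expressions $\pm q^{\nu l}|X(\F_{q^\nu})|$, where the sign, the integer $l$ and the scheme $X$ do not depend on $\nu$. Each $X$ is defined over $\F_q$, in at most $m(n+N)$ variables, by at most $m(2r+2)$ equations of degree at most $D+1$. By Lemma \ref{bomb},
\begin{equation}\label{terms}
s(\nu)=\sum_{i=1}^R\epsilon_i\alpha_i^\nu\quad(\nu\ge1),\qquad R\le C_0^m.
\end{equation}

\textbf{Step 3: comparison.} After cancelling terms in \eqref{terms}, we may assume that equal $\alpha_i$ carry equal signs. Then every $1/\alpha_i$ is a pole of
\[\sum_{\nu\ge1}s(\nu)z^\nu=\sum_{i=1}^R\frac{\epsilon_i\alpha_iz}{1-\alpha_iz}.\]
By \eqref{growth}, the series converges for $|z|<q^{-m(k+1)}$. Thus $|\alpha_i|\le q^{m(k+1)}$ for all $i$, and $|s(1)|\le(C_0q^{k+1})^m$. Summing over $w^*$, we obtain
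\[\|K_1\|_{\mathrm{op}}^{2m}\le\operatorname{tr}\big((K_1^{\mathsf T}K_1)^m\big)\le|W(\F_q)|\,(C_0q^{k+1})^m.\]
Taking $m$-th roots and letting $m\to\infty$ gives $\|K_1\|_{\mathrm{op}}^2\le C_0q^{k+1}$. Since $K_1=qM$, the theorem follows. \qed

\section{Pinned distances (Theorems \ref{main} and \ref{quad})}\label{sec3}
For $f\colon\F_q^d\to\mathbb C$, $x\in\F_q^d$ and $\lambda\in\F_q$, define
\[\mu_f(x,\lambda)=\sum_{b\in\F_q^d}f(b)\left(\one_{\|x-b\|=\lambda}-\frac1q\right).\]
We write points of $\mathbb P^{d+1}$ as $w=(w_0:w':w_{d+1})$, where $w'$ has $d$ coordinates. The map $b\mapsto(1:b:\|b\|)$ embeds $\F_q^d$ in the quadric
\[\mathcal Q=\{w\colon w_0w_{d+1}=\|w'\|\}.\]
For a polynomial $F$, we denote by $F^h(w_0,w')$ its homogenization, of degree $\deg F$.

\begin{lemma}\label{var}
Let $\deg F\le D$, and suppose that $F$ vanishes on $A$. Assume that either \textup{(i)} $F$ has no zero in the support of $f$, or \textup{(ii)} $\|\nabla F\|$ has no zero in $A$. Then
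\[\sum_{x\in A}\sum_{\lambda\in\F_q}|\mu_f(x,\lambda)|^2\le C_{d,D}\,q^{d-1}\|f\|_2^2.\]
\end{lemma}
\begin{proof}
We may assume that $f\neq0$, so that $F$ is non-constant. In each case we realize the relevant matrix with entries $\one_{\|x-b\|=\lambda}-1/q$, or its transpose, as a submatrix of $M$ in Theorem \ref{inc}. We will have $k=d$, $n\le d+2$, $N=d+1$ and $r\le2$, and all degrees will be at most $2D$. For these values $C_0\le C_{d,D}$, so it is enough to check (T).

\textbf{Case (i).} Let
\[Y=\{(b,z)\colon zF(b)=1\},\qquad W=\{w\colon F^h(w_0,w')=0\},\]
\[H_w(b)=w_0\|b\|-2w'\cdot b+w_{d+1}.\]
Here $Y$ is isomorphic to the open set $\{F\ne0\}$ of $\mathbb A^d$. The pairs $(x,\lambda)$ with $x\in A$ give distinct points $w=(1:x:\|x\|-\lambda)$ of $W$, for which $H_w(b)=\|x-b\|-\lambda$.

Suppose that the gradient $2(w_0b-w')$ of $H_w$ vanishes at a point $b$ of $Y$. If $w_0\ne0$, then $b=w'/w_0$ is a zero of $F$, which is impossible. If $w_0=0$, then $w'=0$, and so $H_w(b)=w_{d+1}\ne0$. This proves (T).

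\textbf{Case (ii).} Let
\[Y=\{(x,z,\lambda)\colon F(x)=0,\ z\|\nabla F(x)\|=1\},\qquad W=\mathcal Q,\]
\[H_w(x,\lambda)=w_0(\|x\|-\lambda)-2w'\cdot x+w_{d+1}.\]
Now $Y$ is the product of the $\lambda$-line with a smooth open subset of $\{F=0\}$. For $w=(1:b:\|b\|)$ we have $H_w(x,\lambda)=\|x-b\|-\lambda$.

Suppose that $H_w(x,\lambda)=0$. If $w_0\ne0$, then $\partial H_w/\partial\lambda\ne0$. If $w_0=0$, then $w'$ is isotropic because $w\in\mathcal Q$, and $w'\ne0$ because $w_{d+1}=2w'\cdot x$. The differential $-2w'\cdot dx$ vanishes on the tangent hyperplane $\nabla F(x)^\perp$ only if $w'$ is a multiple of $\nabla F(x)$. This cannot happen, since $\nabla F(x)$ is not isotropic. So (T) holds again.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{exc}}
Take $f=\one_B$. If $\lambda\notin\Delta_a(B)$, then $\mu_f(a,\lambda)=-|B|/q$. Lemma \ref{var} therefore gives
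\begin{equation}\label{missing}
\sum_{a\in A}\big(q-|\Delta_a(B)|\big)\le C_{d,D}\frac{q^{d+1}}{|B|},
\end{equation}
which is Theorem \ref{main}. For Corollary \ref{exc}, apply \eqref{missing} to the set of exceptional points of $V$ and to $B\setminus V$. Each term on the left is at least $q/2$, and $|B\setminus V|\ge|B|/2$. \qed

\subsection{Proof of Theorem \ref{quad}}
For $S_j$ with $j\ne0$, take $F=\|x\|-j$. Then $\|\nabla F\|=4j$ on $S_j$, so (ii) holds. For the paraboloid, take $F=x_1^2+\cdots+x_{d-1}^2-x_d$. Then $\|\nabla F\|=4x_d+1$ on $P$, so (ii) holds for the points of $A$ with $4x_d+1\ne0$. For the other points of $A$, it holds with the polynomial $4x_d+1$ in place of $F$. Adding the two instances of \eqref{missing} proves the first statement.

For the zero sphere we need one more lemma. Let $\eta$ be the quadratic character of $\F_q^*$, and let $G=\sum_s\chi(s^2)$, so that $|G|=\sqrt q$. Completing the square gives
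\begin{equation}\label{gauss}
\sum_{x\in\F_q^d}\chi(r\|x\|+v\cdot x)=\eta(r)^dG^d\chi\left(-\frac{\|v\|}{4r}\right)\qquad(r\ne0).
\end{equation}

\begin{lemma}\label{cone}
If $A,B\subset S_0$ and $|A||B|\ge36q^d$, then $\sum_{a\in A}|\Delta_a(B)|\ge q|A|/16$.
\end{lemma}
\begin{proof}
On $S_0$ we have $\|a-b\|=-2a\cdot b$. For a multiplicative character $\psi$, extended by $\psi(0)=0$, put $\Psi_\psi(x)=\sum_{b\in B}\psi(x\cdot b)$. The number of triples $(a,b,b')\in A\times B^2$ with $a\cdot b=a\cdot b'\ne0$ is
\[\mathcal T=\frac1{q-1}\sum_\psi\sum_{a\in A}|\Psi_\psi(a)|^2.\]
Suppose that $\psi^2\ne1$. Expanding $\psi$ in additive characters, we have
\[\psi(x\cdot b)\overline{\psi(x\cdot b')}=\frac1q\sum_{s,s'\ne0}\overline{\psi(s)}\psi(s')\chi\big(x\cdot(sb-s'b')\big).\]
Since $\|sb-s'b'\|=-2ss'\,b\cdot b'$, it follows from \eqref{gauss} that, for $r\ne0$,
\[\sum_{x\in\F_q^d}\chi(r\|x\|)|\Psi_\psi(x)|^2=\frac{\eta(r)^dG^d}{q}\sum_{b,b'\in B}\ \sum_{s,s'\ne0}\overline{\psi(s)}\psi(s')\chi\left(\frac{ss'\,b\cdot b'}{2r}\right).\]
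The substitution $(s,s')\mapsto(\theta s,\theta^{-1}s')$ multiplies the inner sum by $\overline{\psi(\theta)}^{\,2}$, so this sum is zero. Averaging over $r\in\F_q$ yields
\begin{equation}\label{half}
\sum_{x\in S_0}|\Psi_\psi(x)|^2=\frac1q\sum_{x\in\F_q^d}|\Psi_\psi(x)|^2\qquad(\psi^2\ne1).
\end{equation}
For $\psi\ne1$, the sum $\sum_{x\in\F_q^d}\psi(x\cdot b)\overline{\psi(x\cdot b')}$ equals $\psi(\theta)(q-1)q^{d-1}$ if $b=\theta b'\ne0$, and it vanishes otherwise. Hence
\[\sum_{\psi\ne1}\sum_{x\in\F_q^d}|\Psi_\psi(x)|^2\le(q-1)^2q^{d-1}|B|.\]
We bound the two characters with $\psi^2=1$ trivially and use \eqref{half} for the others. This gives
\[\mathcal T\le\frac{2|A||B|^2}{q-1}+q^{d-1}|B|\le\frac{4|A||B|^2}{q}.\]
By the Cauchy-Schwarz inequality and Plancherel's theorem, the number of pairs $(a,b)\in A\times B$ with $a\cdot b=0$ is
\[\frac1q\sum_{s\in\F_q}\sum_{a,b}\chi(sa\cdot b)\le\frac{|A||B|}q+q^{d/2}\sqrt{|A||B|}\le\frac{|A||B|}2.\]
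Applying the Cauchy-Schwarz inequality to the remaining pairs, we obtain
\[\frac{|A|^2|B|^2}{4}\le\mathcal T\sum_{a\in A}|\Delta_a(B)|,\]
and the lemma follows.
\end{proof}

Now let $A\subset S_0$ and $|A||B|\ge4C_{d,2}\,q^d$. If at least half of $B$ lies in $S_0$, apply Lemma \ref{cone} to $A$ and $B\cap S_0$. Otherwise, case (i) of Theorem \ref{main}, applied to $A$ and $B\setminus S_0$, gives a pin with at least $q/2$ distances. This proves the second statement. \qed

\section{Extension theorem for spheres (Theorem \ref{ext})}\label{sec4}
Let $f=(gd\sigma)^\vee$. Plancherel's theorem in the variable $\lambda$ gives
\[\sum_{\lambda\in\F_q}|\mu_f(x,\lambda)|^2=\frac1q\sum_{s\ne0}\Big|\sum_{b\in\F_q^d}f(b)\chi(s\|x-b\|)\Big|^2.\]
All frequencies of $f$ lie on $S_j$, so \eqref{gauss} shows that
\[\sum_{b\in\F_q^d}f(b)\chi(s\|x-b\|)=\eta(s)^dG^d\chi\left(-\frac j{4s}\right)f(x).\]
Thus $\sum_\lambda|\mu_f(x,\lambda)|^2=(q-1)q^{d-1}|f(x)|^2$. By case (ii) of Lemma \ref{var} with $A=V^\circ$,
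\[\sum_{x\in V^\circ}|f(x)|^2\le\frac{C_{d,D}}{q-1}\|f\|_2^2=\frac{C_{d,D}\,q^d}{(q-1)|S_j|}\|g\|^2_{L^2(S_j,d\sigma)}.\]
Since $|S_j|\gg q^{d-1}$ for $j\ne0$ and $d\ge2$, the theorem follows. \qed

\section{Prescribed distances (Theorem \ref{single})}\label{sec5}
\subsection{Proof of Theorem \ref{single}}
Put
\[W=\{w\in\mathcal Q\colon F_1^h(w_0,w')=\cdots=F_c^h(w_0,w')=0\},\]
\[H_w(x)=w_0(\|x\|-t)-2w'\cdot x+w_{d+1}.\]
The map $b\mapsto(1:b:\|b\|)$ embeds $B$ in $W$, and for these points $H_w(x)=\|x-b\|-t$.

Let $x\in V(\Fb)$ with $\dim N_x=c$. The tangent space of $V$ at $x$ is $N_x^\perp$, so (T) fails at $x$ exactly when there is a point $w\in W(\Fb)$ with
\begin{equation}\label{bad}
H_w(x)=0,\qquad\operatorname{rank}\big(\nabla F_1(x),\ldots,\nabla F_c(x),\,w'-w_0x\big)\le c.
\end{equation}
The solutions with $w_0=1$ correspond to the vectors $v=w'-x$ excluded in part (a) of Definition \ref{reg}. The solutions with $w_0=0$ are the points $(0:v:2v\cdot x)$, where $v$ is a vector excluded in part (b). Hence (T) holds at $x$ if and only if $x$ is $t$-regular.

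We next cover the $t$-regular points by affine pieces of bounded degree. Regard $t$ and the coefficients of the $F_i$ as indeterminates. The equations of $W$ together with \eqref{bad} define a closed subscheme of $\mathbb A^{L}_{\mathbb Z}\times\mathbb P^{d+1}$, where $\mathbb A^L_{\mathbb Z}$ parametrizes $x$, $t$ and these coefficients. Its projection to $\mathbb A^L_{\mathbb Z}$ is closed, so it is the zero set of finitely many integer polynomials, which depend only on $d$ and the degrees of the $F_i$. Multiply each of them by each $c\times c$ minor of the Jacobian matrix of $F_1,\ldots,F_c$, and specialize. We obtain $G_1,\ldots,G_m\in\F_q[x]$, with $m$ and all degrees bounded in terms of $d$ and $D$, such that $x\in V(\Fb)$ is $t$-regular if and only if some $G_l(x)$ is non-zero.

Partition $A=A_1\cup\cdots\cup A_m$ so that $G_l$ has no zero in $A_l$. The scheme
\[Y_l=\{(x,z)\colon x\in V,\ zG_l(x)=1\}\]
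is smooth of dimension $k$ and satisfies (T). By Theorem \ref{inc},
\[\left|\sum_{a\in A_l}\sum_{b\in B}\left(\one_{\|a-b\|=t}-\frac1q\right)\right|\ll q^{\frac{k-1}2}\sqrt{|A_l||B|}.\]
Summing over $l$ completes the proof. \qed

\subsection{Proof of Corollary \ref{allbut}}
Let $a\in A$. In both cases, part (b) of Definition \ref{reg} holds at $a$. We claim that at most $D^c$ vectors $v\in N_a$ satisfy $a+v\in V(\Fb)$. In the first case, $F_1(a+s\nabla F_1(a))$ is a non-zero polynomial in $s$, because its linear coefficient is $\|\nabla F_1(a)\|$. In the second case, the $c$ equations $F_i(a+v)=0$ on the $c$-dimensional space $N_a$ have no solution at infinity, and B\'ezout's theorem applies. This proves the claim.

One of these vectors is $v=0$, so $a$ is $t$-regular for all but at most $D^c-1$ values of $t\in\F_q^*$. Consequently, for all but at most $2(D^c-1)$ values of $t\in\F_q^*$, at least half of $A$ is $t$-regular. For each such $t$, Theorem \ref{single} shows that $t\in\Delta(A,B)$, provided $C$ is large enough. \qed

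\subsection{Proof of Corollary \ref{allP}}
Clearly $0\in\Delta(A)$. Fix $t\ne0$, and let $F=x_1^2+\cdots+x_{d-1}^2-x_d$. For $x\in P$ with $x_d=h$, we have
\[\|\nabla F(x)\|=4h+1,\qquad F(x+s\nabla F(x))=s(4hs+4h+1).\]
So $x$ is $t$-regular unless $4h+1=0$ or $(4h+1)^3=16th^2$. These equations hold for at most four values of $h$.

If at least half of $A$ is $t$-regular, Theorem \ref{single} gives $t\in\Delta(A)$. Otherwise, some hyperplane $\{x_d=h\}$ contains at least $|A|/8$ points of $A$. If we take this hyperplane as $V$, then all its points are $t$-regular, and Theorem \ref{single} again gives $t\in\Delta(A)$. \qed

\section{Constructions}\label{sec6}
\subsection{Sharpness of Theorem \ref{main}}
The exponent $d$ cannot be lowered for any hypersurface. Indeed, let $V=\{F=0\}$ with $F\ne0$ and $q\ge2D$, and let $A=\{a\}\subset V$. The complement of $V$ has at least $q^d/2$ points. Let $R$ consist of the $\lceil q^{1-\epsilon}\rceil$ most frequent distances from $a$ to this complement, and let $B=\{b\notin V\colon\|a-b\|\in R\}$. Then $|A||B|\ge q^{d-\epsilon}/2$, while $|\Delta_a(B)|\le|R|$. Examples with large sets $A$ on spheres and paraboloids can be found in \cite{KPV}.

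The next lemma is the example of \cite{HIKR}. It shows that conditions (i) and (ii) cannot both be dropped.

\begin{lemma}\label{slab}
Let $d\ge3$ be odd, let $q$ be prime, and let $1\le m\le q$. There is a set $A$, contained in a hyperplane of $\F_q^d$, with $|A|=mq^{(d-1)/2}$ and $|\Delta(A)|\le m$.
\end{lemma}
\begin{proof}
Let $U$ be a totally isotropic subspace of dimension $(d-1)/2$, and write $U^\perp=U\oplus\F_qe$. The set $A=U+\{e,2e,\ldots,me\}$ lies in the proper subspace $U^\perp$. Its distances are $i^2\|e\|$ with $0\le i<m$.
\end{proof}

The polynomial $x_1^q-x_1$ vanishes on $\F_q^d$ and satisfies (ii) everywhere. So Lemma \ref{slab} also shows that the constant in Theorem \ref{main} must grow with $D$.

\subsection{Sharpness of Theorems \ref{quad} and \ref{single}}
Applying Lemma \ref{slab} inside a coordinate subspace of odd dimension $k\ge3$, we see that the exponents in Theorem \ref{single} and Corollary \ref{allbut} are optimal. Our last lemma explains the weaker conclusion for $S_0$ in Theorem \ref{quad} and the exceptional distances in Corollary \ref{allbut}. Examples of the second kind also appear in \cite{HIKR}.

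\begin{lemma}
Let $d=3$.
\begin{enumerate}
\item There is $A\subset S_0$ with $|A|\ge q^2/2$ and $|\Delta(A)|\le(q+1)/2$.
\item There are $j\ne0$ and $A\subset S_j$ with $|A|\ge q^2/4$ and $4j\notin\Delta(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two non-degenerate ternary forms over $\F_q$ are equivalent up to a scalar factor. We may therefore assume that $\|\cdot\|=jQ$ for some $j\ne0$, where $Q(x,y,z)=y^2-xz$.

For (1), take $A=\{(u^2,uv,v^2)\colon u,v\in\F_q\}$. The distance between two of its points is $j(uv'-u'v)^2$.

For (2), identify $(x,y,z)$ with the matrix $X=\left(\begin{smallmatrix}y&-x\\z&-y\end{smallmatrix}\right)$, so that $Q(X)=-\det X$. Then $S_j$ is the set of matrices with eigenvalues $1$ and $-1$. Choose a set $\mathcal L$ consisting of half of the $q+1$ lines through the origin of $\F_q^2$. Let $A$ consist of the matrices in $S_j$ whose $(+1)$-eigenline belongs to $\mathcal L$ and whose $(-1)$-eigenline does not. Then $|A|=(q+1)^2/4$.

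Suppose that $X,X'\in A$ and $Q(X-X')=4$. Then $Q(X+X')=0$, so $Xv=-X'v$ for some $v\ne0$. One of the vectors $v\pm Xv$ is non-zero, and it is an eigenvector of both $X$ and $X'$, with opposite eigenvalues. This contradicts the definition of $A$.
\end{proof}

\end{document}
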